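# A short proof of Fuglede's conjecture for convex planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof that a planar convex body has an orthogonal basis of exponentials if and only if it tiles the plane by translations. The only harmonic analysis needed for the hard direction is Parseval's identity. Central symmetry and the bound on the number of sides come from a single argument with two segments.

## 1. The theorem, earlier proofs, and what is new

Throughout, $K\subset\mathbb R^2$ is a compact convex set with nonempty interior $K^\circ$ and area $|K|$. Put $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. The set $K$ is *spectral* if some family $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(K)$. It *tiles* if $\sum_{\tau\in T}\mathbf 1_{K+\tau}=1$ a.e. for some set $T$.

**Theorem.** *The following are equivalent.*

- **(a)** *$K$ is spectral.*
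- **(b)** *$K$ tiles.*
- **(c)** *There is an even, locally finite, positive Borel measure $\mu$ on $\mathbb R^2$ with $\mu(\{0\})=1$ and*
$$\mu(K^\circ+t)\le 1\le\mu(K+t)\qquad\text{for every }t\in\mathbb R^2.\tag{1}$$
- **(d)** *$K$ is a parallelogram or a centrally symmetric hexagon.*

The equivalence of (a), (b) and (d) is the theorem of Iosevich, Katz and Tao [IKT]. Their phrase "a quadrilateral or a hexagon" refers to centrally symmetric ones.

### Earlier proofs

The proof in [IKT] starts from Kolountzakis's theorem [K] that spectral convex bodies are symmetric. It then combines an asymptotic study of the zeros of $\widehat{\mathbf 1_K}$ with Landau's density theorem. Greenfeld and Lev [GL] treated convex polytopes in dimension three.

Lev and Matolcsi [LM] settled the convex case in all dimensions. They showed that a spectral set *weakly tiles* its complement: $\mathbf 1_K*\nu=\mathbf 1_{K^c}$ a.e. for some positive measure $\nu$. Kolountzakis, Lev and Matolcsi [KLM1, KLM2] developed the geometric side of this method further.

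Weak tiling gives the simplest earlier proof that I know. Even when specialized to the plane, it has four stages:

1. Construct an autocorrelation measure of the spectrum, show that its distributional Fourier transform is a positive measure, and identify the atom of that measure at the origin. This gives the weak tiling.
2. Show that $K$ is a polygon.
3. Obtain central symmetry from a separate theorem. The proof in [K] uses the equality case of the Brunn–Minkowski inequality.
4. Exclude eight or more sides by studying how the weighted translates fit around $K$.

### What is new

Condition (c) is an even, pointwise form of weak tiling, and the idea of passing through such a condition belongs to [LM]. Steps 1 and 2 of Section 3 adapt, with full proofs, the mass-counting idea behind stage 2. The simplifications are these.

- **Stage 1 becomes one application of Parseval's identity.** We expand a small bump in the basis, read the series on the whole plane, and square its modulus. No autocorrelation, distributions, positive definiteness or density estimates are needed. Extending a function by its series is an old device, implicit in [F].
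- **Stage 3 disappears.** No symmetry theorem is quoted or separately proved.
- **Stage 4 reduces to two explicit segments.** Each has mass at least 1, so they cannot both fit in one translate of $K^\circ$. Because $\mu$ is even, this excludes nonsymmetric hexagons and larger polygons at once.

The account of the literature is from memory, and the comparison is with the proofs named above. None of their results is used below.

### Background

Besides elementary convexity and Fourier series on a torus, we use weak compactness of measures [EG, §1.9]. If positive measures $\mu_j$ on $\mathbb R^2$ are uniformly bounded on each compact set, then a subsequence converges, against compactly supported continuous functions, to a locally finite positive measure $\mu$. Along that subsequence,
$$\mu(U)\le\liminf\mu_j(U)\quad(U\text{ open}),\qquad \mu(C)\ge\limsup\mu_j(C)\quad(C\text{ compact}).\tag{2}$$

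## 2. From a basis to a measure: (a) ⇒ (c)

The basis functions are orthogonal, with the same norms, on every translate of $K$, because
$$\int_{K+t}e_\lambda\overline{e_{\lambda'}}=e_{\lambda-\lambda'}(t)\int_K e_\lambda\overline{e_{\lambda'}}.$$
We may assume $0\in K^\circ$. Let $B_\varepsilon\subset K$ be the closed disc of small radius $\varepsilon$ about $0$, and expand
$$|B_\varepsilon|^{-1/2}\,\mathbf 1_{B_\varepsilon}=\sum_{\lambda\in\Lambda}c_\lambda e_\lambda\qquad\text{in }L^2(K).$$
By orthogonality, the same series converges in $L^2(K+t)$ for every $t$. It therefore defines a function $F_\varepsilon\in L^2_{\rm loc}(\mathbb R^2)$ with
$$\int_{K+t}|F_\varepsilon|^2=|K|\sum_\lambda|c_\lambda|^2=1\quad\text{for every }t,\qquad\qquad\int_{B_\varepsilon}|F_\varepsilon|^2=1.$$
Since $B_\varepsilon=-B_\varepsilon$, the coefficients $c_\lambda$ are real. Hence $F_\varepsilon(-x)=\overline{F_\varepsilon(x)}$, and the measures $|F_\varepsilon|^2dx$ are even.

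These measures are uniformly bounded on each compact set, since finitely many translates of $K$ cover it. Let $\mu$ be a weak limit along a sequence $\varepsilon\to0$. Then $\mu$ is even, and (2) gives (1). By (2) again, every closed disc about $0$ has mass at least 1. Thus $1\le\mu(\{0\})\le\mu(K^\circ)\le1$. ∎

## 3. From the measure to the shape: (c) ⇒ (d)

Call $a\in\partial K$ *regular* if $K$ has exactly one outer unit normal $u$ at $a$. Regular points are dense in $\partial K$, since a convex function of one variable is differentiable off a countable set.

The *face opposite* a regular point $a$ is the point or segment on which $x\mapsto u\cdot x$ attains its minimum over $K$. Put
$$S_a=(\text{the face opposite }a)-a.$$

### Step 1. For every regular point $a$, we have $\mu(S_a)\ge1$.

Let $\nu=\mu-\delta_0$, a positive measure. If $p\in K^\circ$, then $K^\circ-p$ contains $0$, so $\nu(K^\circ-p)=0$ by (1). Hence $\nu$ vanishes on the union of these open sets, which is the open convex set $D=K^\circ-K^\circ$.

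If $p\notin K$, then $K-p$ misses $0$, so $\nu(K-p)\ge1$ by (1). Taking $p$ close to $a$ shows that every neighbourhood of the compact set $K-a$ has $\nu$-mass at least 1. Therefore $\nu(K-a)\ge1$.

It remains to check that $(K-a)\setminus D\subset S_a$. Let $x\in K$ with $x-a\notin D$. Separating this point from $D$ gives a unit vector $w$ such that
$$w\cdot(x-a)\le w\cdot(y-z)\qquad\text{for all }y,z\in K.$$
Taking $y=x$ shows that $w$ is an outer normal at $a$, so $w=u$. Taking $z=a$ then shows that $x$ lies in the face opposite $a$.

### Step 2. $K$ is a polygon whose sides come in parallel pairs.

All the sets $S_a$ lie in the compact set $K-K$, which has finite mass. By Step 1, no infinite family of them is pairwise disjoint.

Regular points $a,b$ with different normals give disjoint sets. Indeed, let $u$ be the normal at $a$, and suppose $x-a=y-b$ with $x$ in the face opposite $a$ and $y\in K$. Then $u\cdot(b-a)=u\cdot(y-x)\ge0$, so $u$ is also the normal at $b$.

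Thus only finitely many normals occur at regular points. By density, finitely many supporting lines cover $\partial K$, so $K$ is a polygon.

If the face opposite some side were a single point $x$, the points $a$ inside that side would give infinitely many disjoint sets $S_a=\{x-a\}$. So every side has a parallel opposite side.

### Step 3. $K$ is a parallelogram or a centrally symmetric hexagon.

By Step 2, $K$ has $2n$ sides with $n\ge2$, and their outer normals, in cyclic order, satisfy $u_{i+n}=-u_i$. In particular, any $n$ consecutive normals lie in an open half-circle.

Take any pair of opposite sides $E,E'$, labelled so that $E$ is at least as long as $E'$. Let $G$ be a side adjacent to $E$. Its opposite side $G'$ is adjacent to $E'$, and we can write
$$E=[v,v+e],\qquad G=[v,v+g],\qquad E'=[v',v'-re],\qquad G'=[v',v'-sg],$$
where $e,g$ are linearly independent, $0<r\le1$ and $s>0$. Consider the corner
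$$C=[v,v+re]\cup[v,v+g]\subset\partial K.$$

**Claim.** *No translate of $C$ lies in $K^\circ$.*

For small $\delta>0$, the points $a=v+\delta e\in E$ and $b=v'-\delta g\in G'$ are regular. The two segments
$$-S_a=a-E'=v-v'+[\delta,\delta+r]\,e,\qquad S_b=G-b=v-v'+[\delta,\delta+1]\,g$$
are disjoint, because $e$ and $g$ are independent. Each has mass at least 1, by Step 1 and the evenness of $\mu$. Any open set containing $C-v'$ contains both segments when $\delta$ is small, so it has mass at least 2. By (1), it cannot be a translate of $K^\circ$. This proves the claim.

Now $C$ meets exactly $k$ consecutive sides of $K$, where
$$k=3\ \text{ if }r<1,\qquad k=4\ \text{ if }r=1.$$
Suppose $k\le n$. Then some vector $z$ has negative inner product with the outer normals of all these $k$ sides. For small $\eta>0$ we get $C+\eta z\subset K^\circ$: the shift moves $C$ strictly inside those $k$ supporting lines, and $C$ has positive distance from the lines of the other sides. This contradicts the claim.

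Hence $n<k\le4$. If $n=2$, then $K$ is a parallelogram. If $n=3$, then $k=4$, so $r=1$. Since the pair $E,E'$ was arbitrary, $K$ is then a hexagon whose opposite sides are parallel and equal, and so it is centrally symmetric. ∎

This completes the hard direction, (a) ⇒ (d).

## 4. The classical implications

The remaining implications are well known. We include them so that not even the classification of convex tiles has to be quoted.

**(d) ⇒ (b) and (a).** A parallelogram tiles along the lattice generated by its sides. A symmetric hexagon with consecutive vertices $p,q,r,-p,-q,-r$ tiles along the lattice generated by $p+q$ and $q+r$. Indeed, its translates by multiples of $p+q$ form a strip between two zigzag lines, and translation by $q+r$ carries one zigzag onto the other.

In both cases $K$ is, up to a null set, a fundamental domain of a lattice $L$. The characters of the torus $\mathbb R^2/L$ are the $e_\lambda$ with $\lambda$ in the dual lattice, and they form an orthogonal basis of $L^2(K)$, as observed in [F].

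**(b) ⇒ (c).** Let $\{K+\tau\}_{\tau\in T}$ be a tiling, translated so that $0\in T$. Disjointness of the interiors says that $\tau-\tau'\notin K^\circ-K^\circ$ for $\tau\ne\tau'$. So $T$ is locally finite, and the sets $-K+\tau$ also have disjoint interiors. Thus $h=\sum_\tau\mathbf 1_{-K+\tau}\le1$ a.e. Moreover,
$$h*\mathbf 1_K=\mathbf 1_{-K}*\sum_\tau\mathbf 1_{K+\tau}=|K|=1*\mathbf 1_K,$$
which forces $h=1$ a.e.

Each of the families $\{K+\tau\}$ and $\{-K+\tau\}$ therefore has disjoint interiors and covers almost every point. Each in fact covers every point, because its union is closed. It follows that both $T$ and $-T$ have at most one point in each $K^\circ+t$ and at least one point in each $K+t$. Hence
$$\mu=\tfrac12\sum_{\tau\in T}(\delta_\tau+\delta_{-\tau})$$
satisfies (c). The theorem is proved. ∎
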